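\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=1.4in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{countthm}{Theorem~\ref{count-theorem}}
\newtheorem*{rankthm}{Theorem~\ref{rank-theorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title[Summands of order two in critical groups]{Summands of order two in the critical group of a simple graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

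\begin{abstract}
Gaudet, Jensen, Ranganathan, Wawrykow and Weisman showed that, for a fixed finite abelian group $H$, only finitely many of the groups $(\ZZ/2\ZZ)^k\oplus H$ are critical groups of simple graphs. We find the largest possible $k$, for every $H$. There are three steps.
\begin{itemize}
\item A simple $3$-edge-connected graph whose critical group has $2$-rank $b$ has at least $4^b$ spanning trees.
\item If $K$ is the critical group of any simple graph, then the $2$-rank of $K$ is at most $\sum_i(m_i-1)$, where the $m_i$ are the invariant factors of the subgroup $2K$.
\item For every choice of $2K$, some planar graph attains this bound.
\end{itemize}
It follows that a finite abelian group has a direct power which is the critical group of a simple graph if and only if its invariant factors either avoid the value $2$ or have mean at least $4$.
\end{abstract}

\maketitle

\tableofcontents

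\section{Introduction and main results}

The critical group $K(G)$ of a graph $G$, also called its Jacobian or sandpile group, is a finite abelian group with as many elements as $G$ has maximal spanning forests. We write $\kappa(G)$ for this number. Background may be found in \cite{Bacher,BMMPR}, and what we need is collected in Section~\ref{graph-section}. Graphs may have loops and parallel edges unless they are called simple, and $\ZZ_d$ is the cyclic group of order $d$.

Gluing two graphs at a vertex takes the direct sum of their critical groups, and a cycle of length $d$ has critical group $\ZZ_d$. So every finite abelian group comes from a bouquet of cycles, and the bouquet is simple unless a cycle of length two is used. Gaudet, Jensen, Ranganathan, Wawrykow and Weisman \cite{GJRWW} asked which groups come from simple graphs. The whole difficulty lies in the summands of order two, and they proved that there cannot be too many of these.

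\begin{theorem*}[{\cite[Theorem 6]{GJRWW}}]
For each finite abelian group $H$ there is a number $k_H$ such that no simple graph has critical group $\ZZ_2^k\oplus H$ with $k>k_H$.
\end{theorem*}

They remark in \cite[\S 5]{GJRWW} that the value of $k_H$ given by their proof appears to be far too large, and that they found no example with $k>|H|$. We know of no later improvement. The aim of this paper is to determine the optimal $k_H$ for every $H$. This is done in Theorem~\ref{threshold-theorem}, which rests on two inequalities that we describe first.

For a finite abelian group $A$ with invariant factors $a_1,\ldots,a_r\geq 2$, put
\[
\rk_2 A:=\dim_{\FF_2}A/2A,\qquad \sigma(A):=\sum_{i=1}^r(a_i-1).
\]
We abbreviate $b(G):=\rk_2K(G)$. This is the dimension of the bicycle space of $G$.

\subsection{Graphs with no small cut}
One always has $\kappa(G)\geq 2^{b(G)}$, with equality for a tree whose edges have all been doubled. Our first result says that the exponent doubles once short cycles and small cuts are excluded. Let $p(G)$ be the largest number of disjoint pairs of parallel non-loop edges in $G$. A graph with one vertex counts as $3$-edge-connected.

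\begin{theorem}\label{count-theorem}
Every $3$-edge-connected graph $G$ satisfies $\kappa(G)\geq 2^{2b(G)-p(G)}$. In particular, $\kappa(G)\geq 4^{b(G)}$ if $G$ is also simple.
\end{theorem}

\noindent Equality holds for $K_4$. By a theorem of Rosenstiehl and Read \cite{RR}, the simple case can be restated as the inequality $T_G(1,1)\geq T_G(-1,-1)^2$ for the Tutte polynomial. Theorem~\ref{count-theorem} is proved in Section~\ref{count-section}.

\subsection{Arbitrary simple graphs}
Some connectivity is needed above. The complete bipartite graph $K_{2,m}$ has critical group $\ZZ_2^{m-2}\oplus\ZZ_{2m}$, so it has $b=m-1$ but only $m2^{m-1}$ spanning trees. Here the shortage of trees is accompanied by one large invariant factor. Section~\ref{rank-section} shows that such compensation always takes place.

\begin{theorem}\label{rank-theorem}
If $K$ is the critical group of a simple graph, then $\rk_2K\leq\sigma(2K)$.
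\end{theorem}

\noindent When all invariant factors of $K$ are even, this says that their mean is at least $4$.

\subsection{The exact threshold}
The graphs $K_{2,m}$ show that Theorem~\ref{rank-theorem} is sharp for every choice of $2K$. This gives our main result.

\begin{theorem}\label{threshold-theorem}
Let $H$ be a finite abelian group with invariant factors $h_1,\ldots,h_r\geq2$, and put
\[
k_H:=\sigma(2H)-\rk_2H=\sum_{h_i\ \mathrm{odd}}(h_i-1)+\sum_{h_i\ \mathrm{even}}\Bigl(\frac{h_i}{2}-2\Bigr).
\]
No simple graph has critical group $\ZZ_2^k\oplus H$ with $k>k_H$. If $k_H\geq0$, then $\ZZ_2^{k_H}\oplus H$ is the critical group of a connected simple planar graph.
\end{theorem}

\noindent Since $k_H\leq|H|-1$, this explains the observation in \cite{GJRWW}. It also answers their realization question up to taking direct powers.

\begin{corollary}\label{power-corollary}
For a finite abelian group $A$ with invariant factors $d_1,\ldots,d_r\geq2$, the following are equivalent.
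\begin{enumerate}
\item[(i)] For some $n\geq1$, the group $A^n$ is the critical group of a simple graph.
\item[(ii)] Either no $d_i$ equals $2$, or $d_1+\cdots+d_r\geq4r$.
\end{enumerate}
\end{corollary}

Both are proved in Section~\ref{threshold-section}. We do not obtain a list of all critical groups of simple graphs. One cannot always take $n=1$ in the corollary, because some values of $k$ below the threshold are skipped; see Section~\ref{gap-example}.

\subsection{Methods and related work}
Our subdivision map is adapted from the work of Berget, Manion, Maxwell, Potechin and Reiner on line graphs \cite{BMMPR}. Building on Treumann \cite{Treumann} and Lorenzini \cite{Lorenzini}, they compare critical groups through the edge subdivision, using integer maps of edge lattices whose composite with the adjoint acts as a scalar. They then identify a group from its order, its rank and an exact sequence, by means of the Littlewood--Richardson rule.

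We regard an arbitrary graph as a \emph{partial} subdivision. The same subdivision map then produces subgroups of $2K$ with few generators and large order. Theorem~\ref{count-theorem} accounts for the part of the graph that is not subdivided, and a dominance inequality plays a role similar to that of the Littlewood--Richardson rule.

The proof of Lemma~\ref{frame-lemma} combines Fujishige's lexicographically optimal base \cite{Fujishige} with the log-concavity argument of Anari, Oveis Gharan and Vinzant \cite{AOV}. The folding operation of Section~\ref{fold-subsection} is a relative of the lifting of edges, which Ok and Thomassen \cite{OT} used to count spanning trees. Critical groups of exponent $2$ and $3$ are studied in \cite{Lheem}.

\section{Some facts on abelian groups and lattices}

All logarithms are to base $2$, and $t_+:=\max(t,0)$. A \emph{corner} of a sequence $x_1\geq\cdots\geq x_r$ is an index $j$ such that $j=r$ or $x_j>x_{j+1}$.

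\subsection{A dominance inequality}
Large subgroups with few generators force $\sigma(A)$ to be large.

\begin{lemma}\label{dominance-lemma}
Let $A$ be a finite abelian group and let $x_1\geq\cdots\geq x_r\geq1$ be real numbers, with $r\geq0$. Suppose that for each corner $j$, some subgroup of $A$ generated by $j$ elements has order at least $x_1\cdots x_j$. Then
\[
\sigma(A)\geq\sum_{i=1}^r(x_i-1)+\log\frac{|A|}{x_1\cdots x_r}.
\]
\end{lemma}

\begin{proof}
Let $a_1\geq a_2\geq\cdots$ be the invariant factors of $A$, padded with ones. A subgroup generated by $j$ elements has order at most $a_1\cdots a_j$. Hence
\[
\log x_1+\cdots+\log x_j\leq\log a_1+\cdots+\log a_j
\]
holds for $j=0$ and at every corner. Between consecutive such indices the left side is linear in $j$ and the right side is concave, so it holds for all $j\leq r$.

By the inequality of Tomi\'c and Weyl \cite[4.B.2]{MOA}, these inequalities imply $\sum_{i\leq r}\psi(\log x_i)\leq\sum_{i\leq r}\psi(\log a_i)$ for every nondecreasing convex function $\psi$ on $[0,\infty)$. Take $\psi(t)=(2^t-1-t)_+$. For a positive \emph{integer} $a$ one has $\psi(\log a)=a-1-\log a$. Therefore
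\[
\sigma(A)-\log|A|=\sum_i\psi(\log a_i)\geq\sum_{i=1}^r\psi(\log x_i)\geq\sum_{i=1}^r(x_i-1-\log x_i).\qedhere
\]
\end{proof}

\subsection{Dense sublattices}
For a lattice $\Lambda$ in a Euclidean space, let $\disc\Lambda$ be the Gram determinant of a basis, and let $\Lambda^\#$ be the dual lattice inside the span of $\Lambda$. Then $\disc\Lambda^\#=1/\disc\Lambda$, and a sublattice of index $m$ has discriminant $m^2\disc\Lambda$. If $\tau$ is an orthogonal projection and $\tau\Lambda$ is a lattice, then
\begin{equation}\label{disc-product}
\disc\Lambda=\disc(\Lambda\cap\ker\tau)\cdot\disc(\tau\Lambda).
\end{equation}

\begin{lemma}\label{frame-lemma}
Let $v_1,\ldots,v_N$ be nonzero vectors generating a lattice $\Lambda$ of rank $r$, and suppose that $\sum_i\langle v_i,y\rangle^2\leq2\langle y,y\rangle$ for all $y$. Then there are real numbers $x_1\geq\cdots\geq x_r\geq1$ with sum $N$, and for each corner $j$ a sublattice $\Lambda_j\subseteq\Lambda$ of rank $j$, such that $\Lambda_r=\Lambda$ and
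\[
x_1\cdots x_j\leq 2^j/\disc\Lambda_j.
\]
\end{lemma}

\begin{proof}
Call $I\subseteq\{1,\ldots,N\}$ a base if $\{v_i\}_{i\in I}$ is a basis for the real span of $\Lambda$. For a probability distribution on bases, let $\theta_i$ be the probability that $i\in I$. Choose a distribution minimizing $\sum_i\theta_i^2$. Every base $I$ of positive probability then minimizes $\sum_{i\in I}\theta_i$ among all bases, since otherwise one could shift a little mass to a lighter base. By the exchange property, such an $I$ meets each set $F=\{i:\theta_i\leq t\}$ in a basis for the span of $\{v_i\}_{i\in F}$. Taking $t=0$ shows that all $\theta_i$ are positive.

Let $t_1<\cdots<t_m$ be the values taken by the $\theta_i$. Put $F_l=\{i:\theta_i\leq t_l\}$, let $r_l$ be the rank of $\{v_i\}_{i\in F_l}$, and set $F_0=\emptyset$, $r_0=0$. Taking the expected size of $I\cap(F_l\setminus F_{l-1})$ gives
\[
t_l\,|F_l\setminus F_{l-1}|=r_l-r_{l-1}.
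\]
Let the sequence $x$ take the value $1/t_l$ exactly $r_l-r_{l-1}$ times. Its sum is $N$, and its corners are the $r_l$.

For $j=r_l$, let $\Lambda_j$ be generated by $\{v_i\}_{i\in F_l}$. On the span of $\Lambda_j$, consider the random positive definite operator
\[
Q_I=\sum_{i\in I\cap F_l}\theta_i^{-1}v_iv_i^t .
\]
Its determinant is $x_1\cdots x_j$ times the Gram determinant of $\{v_i\}_{i\in I\cap F_l}$, and so is at least $x_1\cdots x_j\disc\Lambda_j$. Its expectation $\sum_{i\in F_l}v_iv_i^t$ has all eigenvalues at most $2$. Since $\log\det$ is concave, $x_1\cdots x_j\disc\Lambda_j\leq2^j$.
\end{proof}

\section{Critical groups, bicycles and subdivisions}\label{graph-section}

\subsection{Cycles, bonds and resistances}
Let $G=(V,E)$ be a connected graph, with its edges oriented. Let $Z,B\subseteq\ZZ^E$ be its lattices of cycles and of bonds, and let $\pi$ be the orthogonal projection of $\RR^E$ onto the span of $B$, so that $\ker\pi$ is spanned by $Z$. By \cite{Bacher} (see also \cite[\S\S2--3]{BMMPR}), one has $\pi(\ZZ^E)=B^\#$ and
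\[
K(G)=\ZZ^E/(B\oplus Z)\cong B^\#/B,\qquad\kappa(G)=\disc B.
\]
The critical group of any graph is the direct sum of those of its blocks. Loops and bridges contribute nothing.

The reductions $\bar B,\bar Z\subseteq\FF_2^E$ are orthogonal complements. Hence $b(G)=\dim(\bar B\cap\bar Z)$, and the elements of $\bar B\cap\bar Z$ are called \emph{bicycles}. Call $\phi:V\to\FF_2$ \emph{harmonic} if it lies in the kernel of the Laplacian modulo $2$. The Laplacian has cokernel $K(G)\oplus\ZZ$, so the harmonic functions form a space of dimension $b(G)+1$.

For $X\subseteq V$, let $\partial X$ be the set of edges with exactly one end in $X$. For distinct vertices $v,w$, adjacent or not, let $G/vw$ be the graph obtained by identifying them. Their \emph{effective resistance} is
\[
R_G(v,w):=\kappa(G/vw)/\kappa(G).
\]
We use the series and parallel laws and the following standard facts \cite[Chapters 2 and 4]{LP}.
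\begin{enumerate}
\item[(R1)] $1/R_G(v,w)$ is the minimum of $\sum_{\{x,y\}\in E}(g(x)-g(y))^2$ over all $g:V\to\RR$ with $g(v)=1$ and $g(w)=0$. In particular, passing to a subgraph cannot decrease resistance, and $R_G(v,w)\geq1/|\partial X|$ if $X$ contains exactly one of $v,w$.
\item[(R2)] If $c\in\ZZ^E$ is a directed path from $v$ to $w$, then $R_G(v,w)=\langle\pi c,c\rangle$.
\item[(R3)] The proportion of spanning trees containing distinct edges $e_1,\ldots,e_k$ is $\det(\langle\pi e_i,e_j\rangle)$.
\end{enumerate}

\subsection{Partial subdivisions}\label{partial-subsection}
Suppose that $\{e_1,f_1\},\ldots,\{e_n,f_n\}$ are disjoint sets of two edges, each of the form $\partial X$. Orient them so that $e_i-f_i\in B$. Let $S$ be their union, and let $G_0$ be obtained from $G$ by contracting $S$. The bonds of $G_0$ are the bonds of $G$ that vanish on $S$, and the cycles of $G_0$ are the restrictions of the cycles of $G$; this holds over $\ZZ$ and over $\FF_2$. Define
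\[
h:\ZZ^n\longrightarrow\ZZ^E,\qquad(c_1,\ldots,c_n)\longmapsto\sum_ic_i(e_i+f_i),
\]
so that $h^th=2$. If $G$ is the edge subdivision of another graph and $e_i,f_i$ are the two halves of its $i$th edge, then $h$ is one of the adjoint pair of morphisms in \cite[\S3.3]{BMMPR}. In general, let
\[
\Lambda:=\pi h(\ZZ^n)\subseteq B^\#,\qquad r:=\operatorname{rank}\Lambda.
\]

\begin{proposition}\label{subdivision-proposition}
With this notation:
\begin{enumerate}
\item[(i)] The image of $\Lambda$ in $K(G)=B^\#/B$ lies in $2K(G)$.
\item[(ii)] The image of a sublattice $\Lambda'\subseteq\Lambda$ of rank $j$ has order at least $2^j/\disc\Lambda'$.
\item[(iii)] $b(G)\leq b(G_0)+n-r$.
\item[(iv)] $\kappa(G)\geq2^n\kappa(G_0)/\disc\Lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assertion (i) follows from $\pi(e_i+f_i)=2\pi e_i-(e_i-f_i)$.

For (ii), note that $\langle\pi(e_l+f_l),e_i-f_i\rangle=\langle e_l+f_l,e_i-f_i\rangle=0$ for all $i,l$. So every $y\in\Lambda$ has $y(e_i)=y(f_i)$. If also $y\in B$, then $\langle y,\pi(e_i+f_i)\rangle=2y(e_i)$ is even. Thus $\Lambda'\cap B$, which has finite index in $\Lambda'$, is contained in $2(\Lambda')^\#$. This gives
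\[
[\Lambda':\Lambda'\cap B]^2=\frac{\disc(\Lambda'\cap B)}{\disc\Lambda'}\geq\frac{4^j}{(\disc\Lambda')^2}.
\]

For (iii), every cycle is orthogonal to each $e_i-f_i$. So $h$ identifies $\ker(\pi h)$ with the lattice of cycles supported on $S$, and the subgraph $S$ has $n-r$ independent cycles. Now let $c$ be a bicycle of $G$. Then $c(e_i)=c(f_i)$, so $c-\sum_ic(e_i)(e_i-f_i)$ is an element of $\bar B$ vanishing on $S$. Hence $c$ restricts to a bicycle of $G_0$. The kernel of this restriction consists of cycles modulo $2$ supported on $S$, and so has dimension at most $n-r$.

For (iv), let $\tau$ be the orthogonal projection onto the span of $\Lambda$. Then $\tau B$ is a sublattice of finite index in $\Lambda^\#$, so $\disc(\tau B)\geq1/\disc\Lambda$. The lattice $B\cap\ker\tau$ consists of the bonds $y$ with $y(e_i)+y(f_i)=0$ for all $i$. It is therefore the orthogonal sum of the bond lattice of $G_0$ and the lattices $\ZZ(e_i-f_i)$, and has discriminant $2^n\kappa(G_0)$. Apply \eqref{disc-product} to $B$.
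\end{proof}

\subsection{The deficit of a graph}
Define the \emph{deficit}
\[
\lambda(G):=2b(G)-\log\kappa(G).
\]
It is additive over components and blocks. We record its behavior under four operations.

\begin{lemma}\label{moves-lemma}
Let $G$ be connected, and let $v,w$ be distinct vertices.
\begin{enumerate}
\item[(a)] One has $b(G)\leq b(G/vw)+1$, and so $\lambda(G)\leq\lambda(G/vw)+2+\log R_G(v,w)$. The term $2$ may be omitted if $\phi(v)=\phi(w)$ for all harmonic $\phi$.
\item[(b)] If an edge $e$ joins $v$ to $w$ and is not a bridge, then
\[
\lambda(G)\leq\lambda(G-e)+2+\log(1-R_G(v,w)).
\]
\item[(c)] Let $G'$ be obtained by deleting two parallel edges joining $v$ to $w$. If $G'$ is connected, then $b(G')=b(G)$ and
\[
\lambda(G)=\lambda(G')-\log(1+2R_{G'}(v,w)).
\]
If $G'$ is disconnected, then $\lambda(G)=\lambda(G')+1=\lambda(G/vw)+1$.
\item[(d)] Let $G$ be simple, and let $G_0$ be obtained by contracting a cut $\partial X=\{e,f\}$ of size two. Then $\lambda(G)\leq\lambda(G_0)$. If $e$ and $f$ lie on a common $4$-cycle, then $\lambda(G)\leq\lambda(G_0)-1$.
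\end{enumerate}
\end{lemma}

\begin{proof}
A harmonic function with $\phi(v)=\phi(w)$ remains harmonic on $G/vw$ and on $G-e$. Together with $\kappa(G)=\kappa(G-e)+\kappa(G/vw)$, this proves (a) and (b).

In (c), the graphs $G$ and $G'$ have the same Laplacian modulo $2$, and if $G'$ is connected then $\kappa(G)=\kappa(G')+2\kappa(G'/vw)$. If $G'$ is disconnected, the two edges form a block with critical group $\ZZ_2$, whose deficit is $1$.

For (d), use Proposition~\ref{subdivision-proposition} with $n=1$. Since $G$ is simple, $e+f$ is not a cycle, so $r=1$ and $b(G)\leq b(G_0)$. Also $\disc\Lambda=\|\pi(e+f)\|^2\leq2$, so $\kappa(G)\geq\kappa(G_0)$. A $4$-cycle $z$ through $e$ and $f$ has $\|z\|^2=4$ and $\langle z,e+f\rangle=\pm2$. In that case the component of $e+f$ in $\ker\pi$ has length at least $1$, so $\disc\Lambda\leq1$ and $\kappa(G)\geq2\kappa(G_0)$.
\end{proof}

\section{Proof of Theorem~\ref{count-theorem}}\label{count-section}

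The statement to be proved is the following.

\begin{countthm}
Every $3$-edge-connected graph $G$ satisfies $\kappa(G)\geq2^{2b(G)-p(G)}$.
\end{countthm}

The operations in our induction create small cuts, so we prove a version that allows them.

\begin{definition}
In a connected graph $G$, call a nonempty vertex set $X$ \emph{thin} if $|\partial X|\leq2$. Let $s(G)$ be the largest number of pairwise disjoint thin sets. For a vertex $q$, let $s_q(G)$ be the largest number of pairwise disjoint thin sets not containing $q$.
\end{definition}

Note that $s(G)\leq s_q(G)+1$, and that identifying vertices cannot increase $s$. The whole vertex set is thin, so a $3$-edge-connected graph has $s=1$ and $s_q=0$. Theorem~\ref{count-theorem} is therefore a special case of the next result.

\begin{proposition}\label{deficit-proposition}
Every connected graph $G$ satisfies $\lambda(G)\leq p(G)+(s(G)-2)_+$.
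\end{proposition}

We prove it by induction on the \emph{size} $|V|+|E|$, after two lemmas.

\subsection{Parallel edges at one vertex}
Parallel edges cost nothing if they all meet one vertex.

\begin{lemma}\label{root-lemma}
Let $F$ be a connected graph with a vertex $q$ such that $p(F-q)=0$. Assume Proposition~\ref{deficit-proposition} for all connected graphs of size at most that of $F$. Then
\[
\lambda(F)\leq s_q(F).
\]
If every component of $F-q$ has a vertex joined to $q$ by exactly one edge, then
\[
\lambda(F)\leq(s_q(F)-1)_+.
\]
\end{lemma}

\begin{proof}
Induct on $p(F)$. If $p(F)=0$, then $\lambda(F)\leq(s(F)-2)_+\leq(s_q(F)-1)_+$. Otherwise delete two parallel edges joining $q$ to some vertex $w$, obtaining $F'$.

Suppose $F'$ is connected. This is always so under the extra hypothesis, which $F'$ then inherits. A thin set of $F'$ avoiding $q$ and $w$ is thin in $F$, so $s_q(F')\leq s_q(F)+1$. If $s_q(F')\leq s_q(F)$, we use $\lambda(F)\leq\lambda(F')$ from Lemma~\ref{moves-lemma}(c). If $s_q(F')=s_q(F)+1$, then some thin set of $F'$ contains $w$ and not $q$. Then $R_{F'}(q,w)\geq\frac12$ by (R1), and $\lambda(F)\leq\lambda(F')-1$. In either case each bound for $F'$ implies the corresponding bound for $F$.

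Suppose $F'$ has two components $F_0\ni q$ and $F_1\ni w$. Let $m$ be the largest number of disjoint thin sets of $F$ inside $V(F_1)$. Then $m\geq1$, since $V(F_1)$ is thin. Also $m\geq s(F_1)-1$, since thin sets of $F_1$ avoiding $w$ are thin in $F$. As $p(F_1)=0$, we get $1+\lambda(F_1)\leq1+(s(F_1)-2)_+\leq m$. Hence
\[
\lambda(F)=\lambda(F_0)+1+\lambda(F_1)\leq s_q(F_0)+m\leq s_q(F).\qedhere
\]
\end{proof}

\subsection{Folding a path}\label{fold-subsection}
Let $a,a'$ be distinct neighbors of a vertex $v$ in a simple graph $G$. To \emph{fold} the path $a,v,a'$ is to identify $a$ with $a'$ and then delete the two edges of the path. If the result is connected, its $2$-rank is at least $b(G)-1$, by Lemma~\ref{moves-lemma}(a),(c). So we look for a fold that divides the number of spanning trees by at least $4$.

\begin{lemma}\label{fold-lemma}
Let $G$ be a connected simple graph with all degrees at least $3$, and suppose that $\frac14<R_G(v,w)<\frac34$ for every edge $\{v,w\}$. Then some fold of $G$ has at most $\kappa(G)/4$ spanning trees.
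\end{lemma}

\begin{proof}
By (R2), the resistances of the edges sum to the trace of $\pi$, which is $|V|-1$. So there is a vertex $v$ at which they sum to at most $2$. Let $e_1,\ldots,e_d$ be the edges at $v$, directed from $v$ to its neighbors $a_1,\ldots,a_d$. Put
\[
\rho_j=\langle\pi e_j,e_j\rangle,\qquad u_j=1-2\rho_j,\qquad\gamma_j=\langle\pi e_1,e_j\rangle,
\]
where the numbering is chosen so that $u:=u_1$ is the largest $u_j$. Then $|u_j|<\frac12$ and $\sum_ju_j\geq d-4$. Hence $u\geq1-4/d$ and $3\leq d\leq7$.

Since $e_1+\cdots+e_d$ is a bond, it is fixed by $\pi$, so $\gamma_1+\cdots+\gamma_d=1$. That is,
\begin{equation}\label{row-sum}
2(\gamma_2+\cdots+\gamma_d)=1+u.
\end{equation}
Since $\pi^2=\pi$, we have $\gamma_j^2\leq\rho_1-\rho_1^2\leq\frac14$, and so $1-2\gamma_j\geq0$, for $j\geq2$.

The spanning trees of $G/a_1a_j$ that contain $e_1$ correspond to the spanning trees of $G$ containing both $e_1$ and $e_j$. The same holds for those that contain $e_j$, and none contains both. By (R2) and (R3), the number of spanning trees of the fold of $a_1,v,a_j$ is therefore $\kappa(G)$ times
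\[
(\rho_1+\rho_j-2\gamma_j)-2(\rho_1\rho_j-\gamma_j^2)=\tfrac12\bigl((1-2\gamma_j)^2-uu_j\bigr).
\]
Suppose that this exceeds $\frac14$ for every $j\geq2$. Then
\[
2\gamma_j<1-\sqrt{\tfrac12+uu_j}\leq\frac{8-18uu_j}{25}.
\]
The second inequality holds because $1-\sqrt{1/2+t}$ is convex on $[-\frac14,\frac14]$ and is at most $(8-18t)/25$ at both endpoints. Summing over $j$ and using \eqref{row-sum} gives
\begin{equation}\label{impossible}
25(1+u)+18u(u_2+\cdots+u_d)<8(d-1).
\end{equation}

If $u<0$, then $d=3$, $u\geq-\frac13$, and all $u_j$ are negative. The left side of \eqref{impossible} is then at least $\frac{50}{3}>16$, a contradiction.

If $u\geq0$, then $u_2+\cdots+u_d\geq d-4-u$ shows that the left side is at least
\[
g(u):=25+u(18d-47-18u).
\]
For $d=3$, one has $g\geq24$ on $[0,\frac12]$. For $d\geq4$, the function $g$ is increasing on $[0,\frac12]$, so $g(u)\geq g(1-4/d)$. The relevant values are
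\[
\begin{array}{c|cccc}
d&4&5&6&7\\\hline
g(1-4/d)&25&32.88&43.3\ldots&55.5\ldots\\
8(d-1)&24&32&40&48
\end{array}
\]
and in each case \eqref{impossible} fails.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Proposition~\ref{deficit-proposition}]
Let $G$ be a counterexample of least size. It has no loops, since deleting one changes none of $\lambda,p,s$.

\smallskip\noindent\emph{Step 1: $G$ is simple and $2$-connected.}
Suppose that two parallel edges join $v$ to $w$, and let $G'$ be obtained by deleting them. If $G'$ is disconnected, then $\lambda(G)=\lambda(G/vw)+1$ and $p(G/vw)=p(G)-1$, so the bound for $G/vw$ gives the bound for $G$. If $G'$ is connected, then $p(G')=p(G)-1$. A thin set of $G'$ is thin in $G$ unless it contains exactly one of $v,w$, so $s(G')\leq s(G)+2$. When $s(G')\leq s(G)$, we use $\lambda(G)\leq\lambda(G')$. When $s(G')>s(G)$, we have $R_{G'}(v,w)\geq\frac12$, so
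\[
\lambda(G)\leq\lambda(G')-1\leq p(G)+s(G)-2.
\]
Either way $G$ is not a counterexample. So $G$ is simple, and it has at least three vertices, since otherwise $\lambda(G)=0$.

Suppose that $G$ is obtained by gluing smaller graphs $G_1,G_2$ at a cut vertex. Then $s(G)\geq s(G_i)$ for each $i$. Using thin sets that avoid the cut vertex, also $s(G)\geq s(G_1)+s(G_2)-2$. Hence
\[
\lambda(G)=\lambda(G_1)+\lambda(G_2)\leq(s(G_1)-2)_++(s(G_2)-2)_+\leq(s(G)-2)_+,
\]
a contradiction.

\smallskip\noindent\emph{Step 2: $G$ is $3$-edge-connected.}
There are no bridges, by Step 1. Suppose that $\partial X=\{e,f\}$, and let $G_0$ be obtained by contracting $e$ and $f$. Then $s(G_0)\leq s(G)$. If $p(G_0)=0$, Lemma~\ref{moves-lemma}(d) gives a contradiction.

So $G_0$ has a pair of parallel edges. Such a pair lifts to a cycle of $G$ using at least one of $e,f$, and hence both. It is a $4$-cycle, so $\lambda(G)\leq\lambda(G_0)-1$. If $e$ and $f$ have no common end, only one $4$-cycle contains both. Then $p(G_0)=1$, and $\lambda(G)\leq(s(G_0)-2)_+$ gives a contradiction.

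If $e$ and $f$ share an end $v$, say $v\in X$, then $X=\{v\}$ because $v$ is not a cut vertex. Let $q$ be the image of $v$ in $G_0$. Thin sets of $G_0$ avoiding $q$ are thin in $G$ and disjoint from the thin set $\{v\}$. By Lemma~\ref{root-lemma},
\[
\lambda(G)\leq s_q(G_0)-1\leq s(G)-2,
\]
again a contradiction.

\smallskip\noindent\emph{Step 3: resistances are moderate.}
Now $p(G)=0$ and $s(G)=1$, so our assumption is that $\lambda(G)>0$. Any graph obtained from $G$ by identifying two or more vertices to a single vertex $q$ is smaller and has $s_q=0$. By Lemma~\ref{root-lemma},
\begin{equation}\label{quotient-bound}
\text{every such graph has deficit at most }0.
\end{equation}
Lemma~\ref{moves-lemma}(a) then shows that $R_G(v,w)>\frac14$ for all $v\neq w$. If $e=\{v,w\}$ is an edge, every proper thin set of $G-e$ contains $v$ or $w$. So $s(G-e)\leq2$ and $\lambda(G-e)\leq0$. Lemma~\ref{moves-lemma}(b) shows that $R_G(v,w)<\frac34$.

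\smallskip\noindent\emph{Step 4: for distinct vertices $a,a'$, every component $W$ of $G-a-a'$ has a vertex adjacent to exactly one of $a,a'$.}
Suppose not. Let $N$ be the set of vertices of $W$ adjacent to both, and put $t=|N|$. Then $2t$ edges leave $W$, so $t\geq2$. There are $t$ disjoint paths of length two from $a$ to $a'$, so $R_G(a,a')\leq2/t$.

If $t$ is odd, summing the equations for a harmonic function $\phi$ over the vertices of $W$ gives $\phi(a)=\phi(a')$. Then Lemma~\ref{moves-lemma}(a) and \eqref{quotient-bound} give $\lambda(G)\leq0$. So $t$ is even.

Let $W^q$ be $W$ together with a new vertex $q$, joined by two edges to each vertex of $N$. The graph $G/aa'$ is glued at $q$ from $W^q$ and $(G-W)/aa'$, and the latter has deficit at most $0$ by \eqref{quotient-bound}. Modulo $2$, the Laplacian of $W^q$ is that of $W$ together with an isolated vertex, so $b(W^q)=b(W)+1$. Sorting the spanning trees of $W^q$ by the set $J$ of neighbors of $q$ gives $\kappa(W^q)=M\kappa(W)$, where
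\begin{equation}\label{M-sum}
M=\sum_{\emptyset\neq J\subseteq N}2^{|J|}\,\frac{\kappa(W/J)}{\kappa(W)}
\end{equation}
and $W/J$ is $W$ with the vertices of $J$ identified. Put $k=s(W)$, so that $\lambda(W)\leq(k-2)_+$. Lemma~\ref{moves-lemma}(a) now gives
\begin{equation}\label{twin-bound}
\lambda(G)\leq4+(k-2)_++\log R_G(a,a')-\log M.
\end{equation}
Each thin set of $W$ meets $N$, since otherwise it would be a proper thin set of $G$. In particular $k\leq t$. There are three cases.

\emph{Case 1: $t\geq4$ and $k\leq2$.} Here $R_G(a,a')\leq\frac12$ and $M\geq2t\geq8$, so $\lambda(G)\leq0$.

\emph{Case 2: $t\geq4$ and $k\geq3$.} Choose disjoint thin sets $X_1,\ldots,X_k$ of $W$ and vertices $w_i\in X_i\cap N$. Let $J$ be a nonempty subset of $\{w_1,\ldots,w_k\}$, and identify its members one at a time. By (R1), each identification multiplies $\kappa$ by at least $\frac12$. So $J$ contributes at least $2$ to \eqref{M-sum}.

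Sets $J=\{w_i,w_j\}$ contribute more. At most one edge joins $X_i$ to $X_j$, as $W$ is connected and $k\geq3$. Apply (R1) to the function equal to $1$ on $X_i$, to $0$ on $X_j$, and to $\frac12$ elsewhere. This gives $R_W(w_i,w_j)\geq\frac23$, so the contribution is at least $2+\frac23$. There are at least three such pairs, so
\[
M\geq2(2^k-1)+2=2^{k+1}.
\]
Now \eqref{twin-bound} gives $\lambda(G)\leq4+(k-2)-1-(k+1)=0$.

\emph{Case 3: $t=2$.} Write $N=\{w,w'\}$ and $W'=G-W$. Only four edges leave $W'$, and at least three leave each of its components, so $W'$ is connected. Put $\rho=R_W(w,w')$ and $\rho'=R_{W'}(a,a')$. Then $M=4(1+\rho)$ and $1/R_G(a,a')\geq1+1/\rho'$. As $k\leq2$, inequality \eqref{twin-bound} gives
\[
\lambda(G)\leq2-\log\bigl((1+\rho)(1+1/\rho')\bigr).
\]
But $W'$ is a component of $G-w-w'$ in which $w$ and $w'$ have the same two neighbors. So the same inequality holds with $\rho$ and $\rho'$ interchanged. Adding the two gives
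\[
2\lambda(G)\leq4-\log(2+\rho+1/\rho)-\log(2+\rho'+1/\rho')\leq0.
\]
Each case contradicts $\lambda(G)>0$.

\smallskip\noindent\emph{Step 5: folding.}
By Step 3 and Lemma~\ref{fold-lemma}, some path $a,v,a'$ has a fold $G'$ with at most $\kappa(G)/4$ spanning trees. Let $q$ be the vertex formed from $a$ and $a'$. Since $G/aa'$ is $3$-edge-connected, $G'$ is connected, and each thin set of $G'$ avoiding $q$ contains $v$. So $s_q(G')\leq1$. Also $b(G)\leq b(G')+1$, and hence $\lambda(G)\leq\lambda(G')$.

By Step 4, every component of $G'-q=G-a-a'$ has a vertex joined to $q$ by exactly one edge. The second bound of Lemma~\ref{root-lemma} gives $\lambda(G')\leq0$. This contradiction completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{rank-theorem}}\label{rank-section}

We repeat the statement for convenience.

\begin{rankthm}
If $K$ is the critical group of a simple graph, then $\rk_2K\leq\sigma(2K)$.
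\end{rankthm}

The plan is to contract cuts of size two until none is left. This creates parallel edges, and each parallel pair costs one unit in Theorem~\ref{count-theorem}. However, each pair also supplies an extra vector in the lattice $\Lambda$, and this wins the unit back.

\begin{proof}
Let $K=K(G)$ with $G$ simple. Gluing the components at a vertex and contracting the bridges keeps $G$ simple and does not change $K$. So assume that $G$ is connected and has no bridge.

Choose a maximal family of disjoint cuts $\{e_1,f_1\},\ldots,\{e_n,f_n\}$ of size two, and use the notation $S,G_0,h,\Lambda,r$ of Section~\ref{partial-subsection}. The cuts of $G_0$ are the cuts of $G$ disjoint from $S$, so $G_0$ is $3$-edge-connected. Put $p=p(G_0)$. Choose $p$ disjoint pairs $\{e'_l,f'_l\}$ of parallel edges of $G_0$, and orient the two edges of each pair alike. Consider the $n+p$ vectors
\begin{equation}\label{the-vectors}
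\pi(e_i+f_i)\quad(1\leq i\leq n),\qquad\pi(e'_l-f'_l)\quad(1\leq l\leq p).
\end{equation}

We check that they satisfy the hypotheses of Lemma~\ref{frame-lemma}. They are nonzero, because a simple graph has no cycle supported on two edges. They are projections of mutually orthogonal vectors of squared length $2$, which gives the required inequality. Finally, they generate $\Lambda$. Indeed, $e'_l-f'_l$ is a cycle of $G_0$, so it extends to a cycle $z$ of $G$. As $z(e_i)=z(f_i)$ for all $i$, we have $z=e'_l-f'_l+h(c)$ for some $c\in\ZZ^n$. Thus $\pi(e'_l-f'_l)=-\pi h(c)\in\Lambda$.

Lemma~\ref{frame-lemma} therefore provides $x_1\geq\cdots\geq x_r\geq1$ with sum $n+p$, along with sublattices $\Lambda_j\subseteq\Lambda$. By Proposition~\ref{subdivision-proposition}(i),(ii), for each corner $j$ the image of $\Lambda_j$ is a subgroup of $2K$, generated by $j$ elements, of order at least $x_1\cdots x_j$. By Proposition~\ref{subdivision-proposition}(iii),(iv) and Theorem~\ref{count-theorem},
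\[
|2K|=\frac{\kappa(G)}{2^{b(G)}}\geq\frac{2^r}{\disc\Lambda}\cdot\frac{\kappa(G_0)}{2^{b(G_0)}}\geq x_1\cdots x_r\cdot2^{b(G_0)-p}.
\]
Lemma~\ref{dominance-lemma} and Proposition~\ref{subdivision-proposition}(iii) now give
\[
\sigma(2K)\geq(n+p-r)+(b(G_0)-p)=b(G_0)+n-r\geq b(G).\qedhere
\]
\end{proof}

\section{Proofs of Theorem~\ref{threshold-theorem} and Corollary~\ref{power-corollary}}\label{threshold-section}

We use Lorenzini's description of edge subdivisions \cite{Lorenzini}; see also \cite[\S3.3]{BMMPR}. If a graph with $\beta$ independent cycles has critical group $\bigoplus_{i=1}^\beta\ZZ_{d_i}$, with $d_i\geq1$, then its edge subdivision has critical group $\bigoplus_{i=1}^\beta\ZZ_{2d_i}$. The graph made of $m\geq2$ parallel edges has $\beta=m-1$ and critical group $\ZZ_m$. Hence
\begin{equation}\label{K2m}
K(K_{2,m})\cong\ZZ_2^{m-2}\oplus\ZZ_{2m}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{threshold-theorem}]
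The invariant factors of $2H$ are the numbers $h_i/\gcd(2,h_i)$ that exceed $1$, so the two expressions for $k_H$ agree. The group $K=\ZZ_2^k\oplus H$ has $2K\cong2H$ and $\rk_2K=k+\rk_2H$. If it is the critical group of a simple graph, Theorem~\ref{rank-theorem} gives $k\leq k_H$.

Now suppose $k_H\geq0$. Let $m_1,m_2,\ldots$ be the invariant factors of $2H$, and let $G$ be obtained by gluing the graphs $K_{2,m_i}$ at one vertex. This graph is connected, simple and planar. By \eqref{K2m}, it has
\[
2K(G)\cong2H,\qquad\rk_2K(G)=\sum_i(m_i-1)=k_H+\rk_2H.
\]
A finite abelian group $A$ is determined up to isomorphism by $2A$ and $\rk_2A$. Hence $K(G)\cong\ZZ_2^{k_H}\oplus H$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{power-corollary}]
If no $d_i$ equals $2$, then $A$ is the critical group of a simple bouquet of cycles, and both conditions hold. So suppose that some $d_i$ equals $2$. Then all $d_i$ are even, and
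\[
\rk_2(A^n)=nr,\qquad\sigma(2A^n)=n\sum_i(d_i/2-1).
\]
Thus (i) implies (ii), by Theorem~\ref{rank-theorem}.

Conversely, write $A=\ZZ_2^k\oplus H$, where $k\geq1$ and all invariant factors of $H$ are at least $4$. Condition (ii) says that $k\leq k_H$. Then
\[
A^{k_H}\cong(\ZZ_2^{k_H}\oplus H)^k\oplus H^{k_H-k}.
\]
Each summand on the right is the critical group of a simple graph, and we glue these graphs at a vertex.
\end{proof}

\section{Examples}

\subsection{Extremal graphs}
Theorem~\ref{rank-theorem} is an equality for $K_{2,m}$ and for $K_4$, and these illustrate the two halves of its proof. For $K_{2,m}$ the graph $G_0$ is a point, with $n=m$, $r=1$ and $x_1=m$, so the whole bound comes from the subdivision map. For $K_4$, whose critical group is $\ZZ_4^2$, one has $n=0$, and the whole bound comes from Theorem~\ref{count-theorem}.

The base $4$ in Theorem~\ref{count-theorem} cannot be raised, even for large $4$-connected graphs. By \cite{Lorenzini},
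\[
K(K_{4,m})\cong\ZZ_4^{m-2}\oplus\ZZ_m^2\oplus\ZZ_{4m},
\]
so for even $m\geq4$ one has $b=m+1$ and $\kappa=m^34^{m-1}$.

\begin{question}
Are $K_4$ and the graphs $K_{2,m}$ the only $2$-connected simple graphs for which Theorem~\ref{rank-theorem} is an equality?
\end{question}

\subsection{Groups of exponent four and six}
For these exponents Theorem~\ref{threshold-theorem} gives a complete classification. Since $k_H=0$ for $H=\ZZ_4^c$, the group $\ZZ_2^k\oplus\ZZ_4^c$ is the critical group of a simple graph if and only if $k=0$.

For $H=\ZZ_3^c$ one has $k_H=2c$. The triangle, the hexagon and $K_{2,3}$ have critical groups $\ZZ_2^i\oplus\ZZ_3$ with $i=0,1,2$, respectively. Hence $\ZZ_2^k\oplus\ZZ_3^c$ is the critical group of a simple graph if and only if $k\leq2c$.

\subsection{A gap below the threshold}\label{gap-example}
For $H=\ZZ_8$ one has $k_H=2$. The values $k=0$ and $k=2$ are attained by the $8$-cycle and by $K_{2,4}$. We claim that $\ZZ_2\oplus\ZZ_8$ is not the critical group of a simple graph.

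Since $\ZZ_2$ is not, such a graph could be taken to be $2$-connected. It would have $16$ spanning trees and at least two independent cycles. With exactly two, it consists of three paths between two vertices. The condition $b=2$ forces their lengths to be even, say $2x,2y,2z$. Then $xy+yz+zx=4$, which has no solution in positive integers.

With three or more independent cycles, it contains a simple subdivision of one of four graphs: $K_4$, four parallel edges, a triangle with two sides doubled, or a $4$-cycle with two opposite sides doubled. Such subdivisions have at least $16$, $20$, $21$ and $30$ spanning trees, respectively. Subdividing an edge or adding an ear increases this number. So the graph would be $K_4$, whose critical group is $\ZZ_4^2$.

\begin{question}
For a given $H$, which $k$ with $0\leq k<k_H$ occur?
\end{question}

\end{document}
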